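# The special cases of Penrose's eight-conic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose's eight-conic theorem specializes to the theorems of Pappus, Desargues, Pascal and many others. The authors of its proof asked which theorems arise in this way, and how many. This article classifies the rank degenerations of Penrose cubes and hypercubes with independent chords of contact, in every dimension. A degeneration is determined by two representable delta-matroids. A pair of them occurs exactly when two associated polytopes are close enough to each other. For conics there are 721 types, or 388 up to duality, and each is realized over the reals. Pappus, Desargues and the harmonic quadrangle account for all closure theorems in the list that involve only points and lines. The proof identifies Penrose cubes with symplectic bases and rests on a min–max theorem for pairs of Lagrangian subspaces.

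## 1. Introduction

Desargues' theorem says that two triangles in perspective from a point are in perspective from a line. Its figure falls into four layers: the axis, the three pairs of corresponding sides, the three pairs of corresponding vertices, and the centre. Pascal's figure is layered in the same way: a conic, three point pairs on it, three line pairs joining these, and the Pascal line.

Layers of 1, 3, 3 and 1 objects are the vertices of a cube. Around 1950 Penrose saw that all eight objects may be replaced by conics. Suppose seven vertices carry conics, with double contact along the edges and concurrent chords of contact on each face. Then the last vertex can be filled as well. A proof was given in 2024 by Arnold, Chern, Eide, Gunn, Neukirchner and Penrose [A].

Number the layers 0 to 3 and mark two sets of vertices.

- The set $D$ holds the objects given by a quadratic equation on the points of the plane. Here these are conics, line pairs and lines.
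- The set $D'$ holds those given by a quadratic equation on its lines. Here these are conics, point pairs and points.

For Desargues, $D$ consists of layers 0, 1 and $D'$ of layers 2, 3. For Pascal, $D$ consists of layers 0, 2, 3 and $D'$ of layers 0, 1.

Both examples obey two rules. An object degenerates by one step for each edge separating it from $D$ or from $D'$. Also, the convex hull of $D$ meets the reflection of the convex hull of $D'$ in the centre of the cube. We shall see that these rules, with a list of fifteen permitted shapes, describe every special case.

## 2. Overview

The determinant formulas of [A, §7] parametrize a 17-dimensional space of Penrose cubes. In [A, §9] it is proposed to divide this space according to ranks, to regard each piece as a theorem, and to find all the pieces up to relabelling. That problem is left open there. Our answer for conics is:

> *The rank types of Penrose cubes whose chords do not all pass through one point are the pairs $(D,D')$ of sets from Table 2 such that the convex hull of $D$ meets the antipodal image of the convex hull of $D'$.*

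Section 3 introduces a notion of quadric that treats points and hyperplanes alike. Section 4 states the results in all dimensions and shows that our cubes are those of [A]. Section 5 locates the classical theorems. Section 6 proves the classification, and Section 7 carries out the count. Sections 8 and 9 discuss earlier work and what remains open.

## 3. Background and notation

The field $K$ is $\mathbb R$ or $\mathbb C$, and $V=K^n$. Conics correspond to $n=3$.

### 3.1 Weighted quadrics

A *weighted quadric* is a subspace $U\subseteq V$ with a symmetric bilinear form $q$ on $U$. The word "weighted" means that $q$ is not taken up to scale. Equip $V\oplus V^*$ with the symplectic form
$$\omega((x,\xi),(x',\xi'))=\xi'(x)-\xi(x').$$
We identify $(U,q)$ with the Lagrangian subspace
$$\Lambda=\{(x,\xi): x\in U,\ \xi|_U=q(x,\cdot)\}.$$
Every Lagrangian arises exactly once: $U$ is its projection to $V$, and $q(x,x')=\xi(x')$. Put
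$$\alpha=\operatorname{codim}U=\dim(\Lambda\cap V^*),\qquad \beta=\dim\operatorname{rad}q=\dim(\Lambda\cap V).$$
Projective duality exchanges $V$ with $V^*$, and so $\alpha$ with $\beta$. In the plane the possibilities are:

| $(\alpha,\beta)$ | Figure |
|---|---|
| (0,0) | regular conic |
| (0,1) | line pair |
| (1,0) | point pair |
| (1,1) | incident point and line |
| (0,2), (1,2) | a line |
| (2,0), (2,1) | a point |
| (0,3), (3,0) | no figure |

The first four rows are the *complete* conics, which have both a point-wise and a line-wise equation.

### 3.2 Contact

Let $d(\Lambda,\Lambda')=n-\dim(\Lambda\cap\Lambda')$. The intersection projects onto the radical of $(q-q')|_{U\cap U'}$, and the kernel is the annihilator of $U+U'$. Hence
$$d(\Lambda,\Lambda')=\dim(U+U')-\dim(U\cap U')+\operatorname{rank}\big((q-q')|_{U\cap U'}\big).$$
Two weighted quadrics are *in contact* if $d=1$. This happens in two ways.

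- $U=U'$ and $q-q'$ has rank one. This is double contact for conics and ring contact for quadrics.
- One is the restriction of the other to a hyperplane. An example is a point pair lying on a conic.

**Lemma 1 (Face lemma).** *If $d(\Lambda,\Lambda')=2$ and $\Lambda''$ is in contact with both, then $\Lambda''\supseteq\Lambda\cap\Lambda'$.*

*Proof.* The hyperplanes $\Lambda''\cap\Lambda$ and $\Lambda''\cap\Lambda'$ of $\Lambda''$ meet in dimension at least $n-2$. Their intersection lies in $\Lambda\cap\Lambda'$, so equals it. ∎

For four regular conics around a face, a vector $(x,\xi)$ common to the four Lagrangians gives the common point $x$ of the four chords.

### 3.3 Notation

We identify subsets $\Omega\subseteq[m]=\{1,\dots,m\}$ with vertices of $[0,1]^m$, and write $12$ for $\{1,2\}$. Distances are $\ell^1$-distances. A *relabelling* is a symmetry of the cube.

Let $W$ be the symplectic space with basis $e_i^0,e_i^1$ for $i\in[m]$, where $\omega(e_i^0,e_i^1)=1$ and basis vectors with different lower indices are orthogonal. A vertex $v$ determines the Lagrangian
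$$E_v=\operatorname{span}(e_1^{v_1},\dots,e_m^{v_m}).$$
Relabellings act on $W$ by permuting indices and by the substitutions $(e_i^0,e_i^1)\mapsto(e_i^1,-e_i^0)$. The torus $T=(K^*)^m$ acts by $e_i^0\mapsto t_ie_i^0$ and $e_i^1\mapsto t_i^{-1}e_i^1$.

**Definition 2.** For a Lagrangian $L\subset W$ let $D(L)=\{v:L\cap E_v=0\}$. Sets of this form are *admissible*. For admissible $D,D'$ put
$$\delta(D,D')=\min\{\|x+x'-(1,\dots,1)\|_1: x\in\operatorname{conv}D,\ x'\in\operatorname{conv}D'\}.$$

Thus $\delta$ is the distance from $\operatorname{conv}D$ to the antipodal image of $\operatorname{conv}D'$. Admissible sets are nonempty, by Lemma 8 below.

Write $(y,z)$ for $\sum_i(y_ie_i^1+z_ie_i^0)$. If $\emptyset\in D(L)$, then $L=\{z=Ay\}$ for a symmetric matrix $A$. In that case $D(L)$ consists of the $\Omega$ whose principal submatrix $A_\Omega$ is invertible. Admissible sets are therefore the delta-matroids representable by symmetric matrices over $K$ [B2].

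## 4. The main theorems

**Definition 3.** Let $2\le m\le n$. A *Penrose $m$-cube* in $\mathbb P^{n-1}$ is a family of weighted quadrics $\Lambda_\Omega$, $\Omega\subseteq[m]$, such that:

1. $d=1$ along each edge;
2. $d=2$ along each diagonal of a two-dimensional face;
3. $N=\Lambda_\emptyset\cap\Lambda_1\cap\dots\cap\Lambda_m$ has dimension $n-m$.

Its *type* is the pair of functions $\alpha(\Omega),\beta(\Omega)$. It is *essential* if $N\cap V=N\cap V^*=0$.

For regular quadrics, condition 3 says that the $m$ chords of contact at $\emptyset$ are independent. Inessential cubes have all their quadrics in one hyperplane, or all singular at one point, and so come from a lower dimension. If $m=n$, as for the eight conics, every cube is essential.

The first theorem is Penrose's, with arbitrary degenerations allowed.

**Theorem 4 (Frame theorem).** *Suppose the $\Lambda_\Omega$ with $|\Omega|\le2$ are given, and satisfy conditions 1–3 on the faces through $\emptyset$. Then they extend uniquely to a Penrose $m$-cube. All its members contain $N$, and a symplectic isomorphism $N^\perp/N\cong W$ takes each $\Lambda_\Omega/N$ to $E_\Omega$. Conversely, every isotropic subspace $N$ of dimension $n-m$, with such an isomorphism, defines a Penrose cube.*

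**Theorem 5 (Classification theorem).** *Functions $\alpha,\beta$ are the type of an essential Penrose $m$-cube in $\mathbb P^{n-1}$ if and only if*
$$\alpha(v)=\operatorname{dist}(v,D),\qquad \beta(v)=\operatorname{dist}(v,D')$$
*for admissible sets $D,D'$ with $\delta(D,D')\le n-m$.*

**Theorem 6 (The count).** *For $m=3$ the admissible sets are those of Table 2. The types of essential cubes are the same over $\mathbb R$ and $\mathbb C$, and their numbers are:*

| | Up to relabelling | Up to relabelling and duality |
|---|---|---|
| conics in $\mathbb P^2$ | **721** | **388** |
| conics in $\mathbb P^2$, all eight complete | 243 | 140 |
| quadrics in $\mathbb P^3$ | 814 | 441 |
| quadrics in $\mathbb P^4$ | 826 | 448 |
| quadrics in $\mathbb P^{n-1}$, $n\ge6$ | 827 | 449 |

*Over $\mathbb C$, the cubes of conics of type $(D,D')$ form an irreducible family. Up to a common scale factor it has $5+s(D)+s(D')$ parameters, with $s$ as in Table 2. The one exception is when both sets are single vertices, where it has 6.*

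### 4.1 Proof of the frame theorem

Put $H_i=\Lambda_\emptyset\cap\Lambda_i$. Lemma 1 gives $\Lambda_{ij}\supseteq\Lambda_i\cap\Lambda_j\supseteq H_i\cap H_j$. So all the given Lagrangians contain $N$, and we may work in $N^\perp/N$.

There the $H_i$ are $m$ independent hyperplanes of the $m$-dimensional space $\Lambda_\emptyset$. Choose a basis $e_1^0,\dots,e_m^0$ with $H_i=\operatorname{span}(e_j^0:j\ne i)$. Write $\Lambda_i=H_i+Kg_i$. The vector $g_i$ is orthogonal to $H_i$ but not to $\Lambda_\emptyset$, so we may scale it to have $\omega(e_j^0,g_i)=\delta_{ij}$.

The hyperplane $\Lambda_i\cap\Lambda_{ij}$ of $\Lambda_i$ contains $H_i\cap H_j$. It differs from $H_i$, because $d(\Lambda_\emptyset,\Lambda_{ij})=2$. It therefore contains $g_i+c_{ij}e_j^0$ for some scalar $c_{ij}$. Define
$$e_i^1=g_i+\sum_{j\ne i}c_{ij}e_j^0.$$
For each $j\ne i$, this differs from $g_i+c_{ij}e_j^0$ by an element of $H_i\cap H_j$. So $e_i^1$ lies in $\Lambda_i$ and in every $\Lambda_{ij}$. In particular $\omega(e_i^1,e_j^1)=0$. We have found a symplectic basis with $\Lambda_\Omega=E_\Omega$ for $|\Omega|\le2$.

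The full family $E_\Omega$ satisfies conditions 1–3. This proves existence, and also the converse.

For uniqueness, use induction on $|\Omega|\ge3$. By Lemma 1, any completion has $\Lambda_\Omega\supseteq\Lambda_{\Omega\setminus i}\cap\Lambda_{\Omega\setminus j}$ for distinct $i,j\in\Omega$. These intersections contain $N$ and together span $E_\Omega$ modulo $N$. ∎

### 4.2 The determinant formulas

Let $Q$ and $A$ be symmetric matrices of sizes $n$ and $m$. Let $P$ be an $n\times m$ matrix of rank $m$, and let $P_\Omega$ consist of its columns indexed by $\Omega$. The cube of [A, §7], with initial quadric $Q$ and chords the columns of $P$, is
$$S_\Omega(x)=\det\begin{pmatrix}x^TQx&x^TP_\Omega\\P_\Omega^Tx&A_\Omega\end{pmatrix}.$$

**Proposition 7.** *The subspaces*
$$\Lambda_\Omega=\{(x,\,Qx+P_\Omega y):P_\Omega^Tx+A_\Omega y=0\}$$
*form a Penrose cube, with*
$$\alpha(\Omega)=\operatorname{corank}A_\Omega,\qquad\beta(\Omega)=\operatorname{corank}\begin{pmatrix}Q&P_\Omega\\P_\Omega^T&A_\Omega\end{pmatrix}.$$
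*If $\alpha(\Omega)=0$, then $S_\Omega=\det(A_\Omega)\,q_\Omega$. If $\alpha(\Omega)=1$, then $S_\Omega$ is the hyperplane $U_\Omega$ doubled. Otherwise $S_\Omega=0$. Every Penrose cube with $\alpha(\emptyset)=0$ arises in this way.*

*Proof.* The vectors $(x,Qx+Py)$ form a space $M$ of dimension $n+m$. Map it onto $W$ by
$$(x,Qx+Py)\mapsto(y,\,P^Tx+Ay).$$
The symmetry of $Q$ and $A$ shows that this map preserves $\omega$. Its kernel $N$ is therefore isotropic, with $N^\perp=M$. The preimage of $E_\Omega$ is $\Lambda_\Omega$, so Theorem 4 applies. The coranks come from setting $x=0$ or $\xi=0$. The claims on $S_\Omega$ follow from
$$S_\Omega=\det(A_\Omega)\,x^TQx-x^TP_\Omega\operatorname{adj}(A_\Omega)P_\Omega^Tx.$$

Conversely, suppose $\alpha(\emptyset)=0$. Then $\Lambda_\emptyset$ is the graph of a symmetric $Q$, and $N^\perp=\Lambda_\emptyset\oplus(N^\perp\cap V^*)$. The second summand maps isomorphically onto a Lagrangian $\{z=Ay\}$ of $W$. Let $(0,Py)$ be its element above $(y,Ay)$. Pairing with these elements shows that $(x,Qx)$ maps to $(0,P^Tx)$. This recovers the map above. ∎

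By Theorem 5, every essential cube has a vertex with $\alpha=0$. Up to relabelling, our cubes of conics are thus exactly those of [A] with non-concurrent chords. Perturbing $Q$ and $A$ shows that each is a limit of regular cubes.

## 5. Examples of Penrose cubes

The classical theorems have threefold symmetry, so $D$ and $D'$ are unions of layers $|\Omega|=k$. Their figures can be read off from Sections 3.1 and 3.2.

| Theorem | Layers 0; 1; 2; 3 | Layers in $D$ | Layers in $D'$ | Parameters |
|---|---|---|---|---|
| Penrose | all regular | 0,1,2,3 | 0,1,2,3 | 17 |
| Salmon | conic; conics; line pairs; line | 0,1,2,3 | 0,1 | 14 |
| Monge | point pair; conics; line pairs; line | 1,2,3 | 0,1 | 13 |
| Poncelet (triangles) | conic; line pairs; point pairs; conic | 0,1,3 | 0,2,3 | 11 |
| Pascal | conic; point pairs; line pairs; line | 0,2,3 | 0,1 | 11 |
| Desargues | line; line pairs; point pairs; point | 0,1 | 2,3 | 11 |
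| Pappus | line pair; point pairs; line pairs; line | 0,2,3 | 1 | 10 |

*Table 1. Classical special cases. Exchanging $D$ and $D'$ gives the dual theorems.*

Theorem 5 also explains why degenerations are forced. In Pascal's figure, $D'$ contains layers 0 and 1 and misses layer 2. Layers 0, 1, 3 give the Poncelet configuration, read from its other end. The only alternative is that $D'$ consists of layers 0 and 1. The last vertex then has $\beta=2$, so the eighth conic is a line.

## 6. Algebraic proof of the classification theorem

### 6.1 One Lagrangian

Let $F$ be a face of $[0,1]^m$, possibly a vertex or the whole cube. Put $E_F=\bigcap_{v\in F}E_v$, the intersection over its vertices, so that $\dim E_F=\operatorname{codim}F$. Let $h_F$ be the distance to $F$. It is an affine function on the cube.

**Lemma 8.** *Let $L\subset W$ be Lagrangian. For every chain of faces there is a vertex $u\in D(L)$ such that, for all $F$ in the chain,*
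$$h_F(u)=\dim(L\cap E_F)=\min_{D(L)}h_F.$$

*Proof.* If $u\in D(L)$, then $L\cap E_F$ meets $E_u\cap E_F$ trivially. The latter has codimension $h_F(u)$ in $E_F$. Hence $\dim(L\cap E_F)\le h_F(u)$, and it remains to find one $u$ giving equality along the chain.

Refine the chain and relabel so that $E_{F_j}=\operatorname{span}(e_1^0,\dots,e_j^0)$ for $0\le j\le m$. We choose $u_1,u_2,\dots$ in turn so that $G_j=\operatorname{span}(e_1^{u_1},\dots,e_j^{u_j})$ meets $L$ trivially.

Take $u_j=0$ if $e_j^0\notin L+G_{j-1}$. Otherwise there is a vector $l_j=e_j^0-g_j\in L$ with $g_j\in G_{j-1}$. It is orthogonal to $L+G_{j-1}$ but not to $e_j^1$. So $e_j^1\notin L+G_{j-1}$, and we take $u_j=1$. At the end $u\in D(L)$.

If $i<j$ and $u_i=u_j=1$, then $0=\omega(l_i,l_j)=-\omega(e_i^0,g_j)$. So $g_j$ has no $e_i^1$-component, and $l_j\in E_{F_j}$. The $l_i$ with $i\le j$ and $u_i=1$ are therefore $h_{F_j}(u)$ independent vectors of $L\cap E_{F_j}$. ∎

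### 6.2 Two Lagrangians

The torus does not change $D(L)$. The key step is to find how far apart it can move two Lagrangians.

**Theorem 9 (Intersection theorem).** *For Lagrangians $L,L'\subset W$,*
$$\min_{t\in T}\dim(L\cap tL')=\max_F\mu(F)=\delta(D(L),D(L')),$$
*where $\mu(F)=\dim(L\cap E_F)+\dim(L'\cap E_F)-\dim E_F$.*

*Proof of the second equality.* For $w\in\mathbb R^m$ let
$$g(w)=\min\{w\cdot(x+x'-(1,\dots,1)): x\in\operatorname{conv}D(L),\ x'\in\operatorname{conv}D(L')\}.$$
By the minimax theorem, $\delta$ is the maximum of $g$ on $[-1,1]^m$.

Let $w_F$ be the linear part of $h_F$. These vectors run through $\{0,\pm1\}^m$, and
$$w_F\cdot(x+x'-(1,\dots,1))=h_F(x)+h_F(x')-\operatorname{codim}F.$$
Lemma 8 gives $g(w_F)=\mu(F)$.

Sorting the $|w_i|$ writes any $w\in[-1,1]^m$ as a convex combination of the $w_F$ along a chain. By Lemma 8, a single pair $(u,u')$ attains all the minima $g(w_F)$ of that chain. So $g(w)$ is the same convex combination of the $\mu(F)$, and $\max g=\max\mu$.

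*Proof of the first equality.* Both $L\cap E_F$ and $t(L'\cap E_F)$ lie in $E_F$. Hence $\dim(L\cap tL')\ge\mu(F)$ for all $t$ and $F$.

Put $J_t=L\cap tL'$. On a nonempty Zariski open subset of $T$, the dimensions of $J_t$ and of its intersections with the coordinate hyperplanes are constant. There the smallest coordinate subspace $E$ containing $J_t$ is constant too. Replacing $L'$ by a translate, which does not change $\mu$, we may assume that this open set contains the identity. Write $J=L\cap L'$.

Fix an index $i$ and a vector $a=\sum_j(a_j^0e_j^0+a_j^1e_j^1)\in J$. Let $t(\tau)$ have $i$-th coordinate $e^\tau$ and all others 1. Since $\dim J_t$ is locally constant, there is a differentiable curve $a(\tau)\in J_{t(\tau)}$ with $a(0)=a$. Write $a(\tau)=t(\tau)b(\tau)$. Then $a(\tau)\in L\cap E$ and $b(\tau)\in L'\cap E$. Differentiating at $0$ gives
$$a_i^0e_i^0-a_i^1e_i^1=\dot a(0)-\dot b(0)\in(L\cap E)+(L'\cap E).\tag{1}$$

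The vector $a$ is orthogonal to $L+L'$. Pairing (1) with $a$ gives $2a_i^0a_i^1=0$. This holds for all $a$ in the linear space $J$, so one of the two coordinates vanishes identically on $J$. Thus $E$ contains at most one of $e_i^0,e_i^1$ for each $i$, which means that $E=E_F$ for some face $F$.

By the minimality of $E$, the left sides of (1) now span $E$ as $a$ and $i$ vary. So $L\cap E$ and $L'\cap E$ have sum $E$ and intersection $J$. Hence $\dim J=\mu(F)$. ∎

### 6.3 The proof

Let $N$ be isotropic of dimension $n-m$, with $N\cap V=N\cap V^*=0$. The spaces $V^*\cap N^\perp$ and $V\cap N^\perp$ have dimension $m$. They inject into $N^\perp/N$ as Lagrangians $L$ and $L'$. Sending $(x,\xi)$ to the common class of $(x,0)$ and $(0,-\xi)$ gives an isomorphism
$$\{(x,\xi)\in N:(x,0)\in N^\perp\}\cong L\cap L'.\tag{2}$$
For any cube built on $N$ as in Theorem 4, we have $\Lambda_v\cap V^*\cong E_v\cap L$ and $\Lambda_v\cap V\cong E_v\cap L'$. Lemma 8 then yields
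$$\alpha(v)=\operatorname{dist}(v,D(L)),\qquad\beta(v)=\operatorname{dist}(v,D(L')).\tag{3}$$

*Proof of Theorem 5.* For an essential cube, (3) holds. Theorem 9 and (2) give $\delta\le\dim(L\cap L')\le n-m$.

Conversely, let $D,D'$ be admissible with $k=\delta(D,D')\le n-m$. By Theorem 9 they are represented by Lagrangians $L_0,L_0'\subset W$ with $\dim(L_0\cap L_0')=k$. In particular $k$ is an integer at most $m$.

Take a basis $b_1,\dots,b_n$ of $V$, and let $N$ be spanned by
$$(b_{m+j},b_j^*)\quad(1\le j\le k),\qquad (b_j,b_j^*)\quad(m+k<j\le n).$$
It is isotropic of dimension $n-m$ and meets $V$ and $V^*$ trivially. The left side of (2) is spanned by the first $k$ of these vectors, so $\dim(L\cap L')=k$.

A pair of Lagrangians is determined, up to symplectic isomorphism, by the dimension of its intersection. So some isomorphism $N^\perp/N\cong W$ takes $(L,L')$ to $(L_0,L_0')$. By (3), the resulting cube has the required type. ∎

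**Remark 10.** Admissibility has no simple description for large $m$. Let $D$ be the set of bases of a matroid, relabelled so that a basis $B$ becomes $\emptyset$. The minors of orders one and two force a representing matrix to have the form $\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$, with blocks indexed by $B$ and its complement. Its nonzero principal minors are, up to sign, the squares of the nonzero minors of $X$. So the type $(D,\{0,1\}^m)$ occurs exactly when the matroid is representable over $K$. Penrose hypercubes thus encode the realizability of every finite configuration of points and lines.

## 7. The count and its consequences

From now on $m=3$.

### 7.1 The fifteen shapes

Let $A$ have diagonal entries $d_i$ and off-diagonal entries $a_{ij}$, and put $f_{ij}=d_id_j-a_{ij}^2$. Let $\mathcal S(D)$ be the variety of Lagrangians with $D(L)=D$, and let $s(D)$ be its dimension.

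In Table 2, entries of $A$ that are not listed vanish. The numbers $\nu$ and $\epsilon$ count the vertices and the edges of the cube disjoint from $D$, up to symmetries preserving $D$.

| Shape | Representative $D$ | Entries of $A$ | Copies | $s$ | $\nu$ | $\epsilon$ |
|---|---|---|---|---|---|---|
| point | ∅ | none | 8 | 0 | 3 | not used |
| edge | ∅, 1 | $d_1$ | 12 | 1 | 2 | 3 |
| diagonal | ∅, 12 | $a_{12}$ | 12 | 1 | 3 | 2 |
| right triangle | ∅, 1, 12 | $d_1,a_{12}$ | 24 | 2 | 4 | 3 |
| equilateral triangle | ∅, 12, 13 | $a_{12},a_{13}$ | 8 | 2 | 3 | 1 |
| corner | ∅, 1, 12, 13 | $d_1,a_{12},a_{13}$ | 8 | 3 | 2 | 1 |
| square | ∅, 1, 2, 12 | $d_1,d_2,a_{12}$ | 6 | 3 | 1 | 1 |
| rectangle | ∅, 1, 23, 123 | $d_1,a_{23}$ | 6 | 2 | 1 | 1 |
| bipyramid | ∅, 12, 13, 23, 123 | all $a_{ij}$ | 8 | 3 | 1 | 0 |
| pyramid | ∅, 1, 12, 23, 123 | $d_1,a_{12},a_{23}$ | 24 | 3 | 3 | 1 |
| prism | all but 3, 23 | $d_1,d_2,a_{12},a_{13}$ | 12 | 4 | 1 | 1 |
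| co-diagonal | all but 2, 3 | $d_1$, all $a_{ij}$ | 12 | 4 | 1 | 0 |
| octahedron | all but 3, 12 | all but $d_3$, with $f_{12}=0$ | 4 | 4 | 1 | 0 |
| co-point | all but 3 | all but $d_3$ | 8 | 5 | 1 | 0 |
| cube | all | all | 1 | 6 | 0 | 0 |

*Table 2. The admissible sets for $m=3$.*

**Lemma 11.** *A set of vertices fails to be admissible exactly when it is empty, is a regular tetrahedron, or contains precisely one antipodal pair without being a bipyramid. The admissible sets are the 153 sets of Table 2, and each $\mathcal S(D)$ is irreducible over $\mathbb C$.*

*Proof.* With $\{i,j,k\}=\{1,2,3\}$,
$$\det A=\sum_i d_if_{jk}+2(a_{12}a_{13}a_{23}-d_1d_2d_3).$$
The tetrahedron $\{\emptyset,12,13,23\}$ requires all $d_i=0$ and all $a_{ij}\neq0$. Then $\det A\ne0$, a contradiction.

Suppose $\{\emptyset,123\}$ is the only antipodal pair in $D$, so that all $d_if_{jk}$ vanish. If the $d_i$ are all zero or all nonzero, then $D$ is a bipyramid. Otherwise, say, $d_1\ne0=d_2$. Then $f_{23}=0$, so $a_{23}=0$ and $\det A=0$, a contradiction.

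There are $4\cdot3^3=108$ sets with precisely one antipodal pair. So at most $256-1-2-(108-8)=153$ sets are admissible.

In each row of the table, the stated conditions on $A$ follow from the vanishing of the minors outside $D$. They define an irreducible variety, and a general real point of it has exactly the pattern $D$. The copies add up to 153. ∎

### 7.2 Proof of Theorem 6

**All pairs.** Let $\phi(g)$ be the number of admissible sets fixed by a symmetry $g$. Let $\phi_c(g)$ count those among them that lie within distance one of every vertex. These are the last nine shapes of Table 2. All eight conics are complete exactly when both $D$ and $D'$ are of this kind.

Every symmetry is $\pm r$ for a rotation $r$. Below, $\phi$ is written as the number of invariant subsets minus the number excluded by Lemma 11.

| $r$ | Number | $\phi(r)$ | $\phi(-r)$ | $\phi_c(r)$ | $\phi_c(-r)$ |
|---|---|---|---|---|---|
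| identity | 1 | 256 − 103 = 153 | 16 − 5 = 11 | 81 | 11 |
| half-turn, face axis | 3 | 16 − 3 = 13 | 16 − 1 = 15 | 9 | 11 |
| quarter-turn | 6 | 4 − 1 = 3 | 4 − 3 = 1 | 3 | 1 |
| third-turn | 8 | 16 − 4 = 12 | 4 − 2 = 2 | 6 | 2 |
| half-turn, edge axis | 6 | 16 − 7 = 9 | 64 − 17 = 47 | 7 | 25 |

A symmetry $g$ fixes $\phi(g)^2$ ordered pairs. Combined with the exchange of the two sets, it fixes $\phi(g^2)$. We find
$$\tfrac1{48}\sum_g\phi(g)^2=\tfrac{39696}{48}=827,\qquad\tfrac1{48}\sum_g\phi(g^2)=\tfrac{3408}{48}=71.$$
By Burnside's lemma there are 827 classes of ordered pairs and $(827+71)/2=449$ classes of unordered pairs. For $\phi_c$ the two averages are 244 and 38, which give 244 and 141 classes.

**Pairs with $\delta\ge1$.** Let $X=D$ and let $Y$ be the antipodal image of $D'$. Up to relabelling, duality exchanges $X$ and $Y$. The proof of Theorem 9 shows that
$$\delta=\max_{w\in\{0,\pm1\}^3}\Big(\min_Xw-\max_Yw\Big).$$
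So $\delta\ge1$ exactly when $X$ and $Y$ lie on opposite sides of one of four partitions: point and co-point, edge and prism, two squares, or two corners. We sort such pairs into disjoint families.

1. *One set is a point.* There are $\sum\nu=27$ unordered classes. Three consist of two points and are symmetric. This gives 51 ordered classes.
2. *One set is an edge and neither is a point.* There are $\sum\epsilon=14$ unordered classes. Three consist of two edges and are symmetric. This gives 25 ordered classes.
3. *The remaining pairs in opposite squares.* Six classes are symmetric: two of two diagonals, three of two right triangles, and one of two squares. Four are not: a diagonal with a right triangle in two ways, and either of these shapes with a square. This gives 10 unordered and 14 ordered classes.
4. *The remaining pairs in opposite corners.* Each set is a diagonal, a right triangle, an equilateral triangle or a corner. Two sets of the first two shapes must lie in non-parallel faces, as otherwise they belong to family 3. Each ordered pair of shapes then occurs in exactly one way. This gives 10 unordered and 16 ordered classes.

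In all, 106 ordered and 61 unordered classes are excluded for conics. This leaves $827-106=721$ and $449-61=388$. Among pairs from the last nine shapes only the pair of opposite squares is excluded, which leaves 243 and 140.

**Pairs with $\delta\ge2$.** Either $X$ and $Y$ are opposite edges, or one is a point and the other lies in the opposite corner. A corner has seven classes of nonempty subsets. All are admissible, and two are points. So $2\cdot7-2+1=13$ ordered and 8 unordered classes are excluded in $\mathbb P^3$.

The value $\delta=3$ occurs only for two antipodal points, and $\delta$ is never larger. This gives the last two rows.

**Dimensions.** By Theorem 4, cubes of conics are symplectic isomorphisms $\Phi:V\oplus V^*\to W$ modulo $T$. The map $\Phi\mapsto(\Phi V^*,\Phi V)$ is a principal $GL_3$-bundle over the transversal pairs of Lagrangians. A type that occurs is the preimage of a nonempty open subset of $\mathcal S(D)\times\mathcal S(D')$. Its cubes therefore form an irreducible family of dimension $9+s(D)+s(D')-3$.

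The common rescaling $(x,\xi)\mapsto(x,c\xi)$ removes one more parameter, unless each basis vector lies in $V$ or $V^*$. That happens exactly when $D$ and $D'$ are both points. ∎

### 7.3 Theorems about points and lines

**Corollary 12.** *Over $\mathbb C$, the cubes of conics with no regular member form a variety with exactly seven irreducible components, up to relabelling and duality. Their general types are the pairs in which $D'$ is the complement of $D$:*

| $D$, $D'$ | Parameters | Figure |
|---|---|---|
| corner, corner | 11 | Desargues |
| bipyramid, equilateral triangle | 10 | Pappus |
| rectangle, rectangle | 9 | two complete quadrangles sharing two diagonal points and the two sides through the third |
| square, square | 11 | one face of concurrent line pairs, cut by a line |
| diagonal, co-diagonal | 10 | a complete quadrangle, cut by a line |
| edge, prism | 10 | two concurrent line pairs, cut by two lines |
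| point, co-point | 10 | a line pair, cut by three lines |

*Proof.* There is no regular conic exactly when $D\cap D'=\emptyset$. The seven listed pairs have $\delta=0$, so they occur. The sets can only shrink under specialization, so none of these families lies in the closure of another.

Write $C\preceq D$ if $\mathcal S(C)$ lies in the closure of $\mathcal S(D)$. By the bundle description above, it suffices to put each disjoint pair below a complementary pair. We use two facts about admissible subsets $C\subseteq D$.

(a) If $D$ is a co-point, prism or co-diagonal, then $C\preceq D$. The locus $D(L)\subseteq D$ is cut out by $6-s(D)$ equations, so its components have dimension at least $s(D)$. Proper subsets of $D$ have smaller $s$.

(b) If $D$ is a representative in Table 2 and $\emptyset\in C$, then $C\preceq D$. The matrices for $C$ satisfy the equations in the row of $D$. By symmetry this covers all admissible subsets of a square, and all subsets of a corner with at least two elements.

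Now let $D,D'$ be disjoint with $|D|\le|D'|$. If $|D|\le2$, apply (a). If $|D|=4$, the sets are already complementary.

If $D=\{\emptyset,1,2\}$, Lemma 11 forces $D'$ to omit $12$ or $3$. The pair then lies in opposite squares or opposite corners, and (b) applies.

Finally let $D=\{1,2,3\}$. If $\emptyset\in D'$, apply (b) to the complementary bipyramid. Otherwise the pair lies in opposite corners. ∎

The figures are read off from Section 3.2 and Lemma 8. For example, the line pairs on a face disjoint from $D'$ have a common vertex, and the point pairs on a face disjoint from $D$ lie on a common line.

The third figure expresses the uniqueness of the harmonic conjugate. The last four are sections of line pairs by transversals. In this sense a single Penrose cube contains just three closure theorems about points and lines, together with their duals and specializations. In particular, no family of point–line figures with more than 11 parameters is obtained from a single cube.

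## 8. Related research

The eight-conic and eight-quadric theorems, the determinant formulas and the hypercubes come from [A]. That article tabulates five special cases, studies the vanishing of individual minors, and announces a survey of 13 or 14 types with threefold symmetry.

Lagrangians with the contact relation form a dual polar space [C], and the families $(E_\Omega)$ are its apartments. Pankov [P] characterized apartments as isometrically embedded hypercubes. Theorem 4 is a local form of that description, and its role here is to identify apartments with Penrose cubes. Bobenko and Schief [BS] relate cubes of touching circles to minors of symmetric matrices.

Lemma 8 is the greedy algorithm for delta-matroids, due to Bouchet [B1]; see also [BGW] and [La]. Representability of small delta-matroids is studied in [B2] and [NW]. We claim no novelty for the list in Lemma 11.

Theorem 9 is a symplectic counterpart of Edmonds' matroid intersection theorem [E], in the linear-algebraic form given by Lovász [Lo]. Differentiating at a point of maximal rank is a standard device for spaces of singular matrices. We know of no earlier statement of Theorems 5, 6 or 9.

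A different unification of incidence theorems, by tilings of surfaces, is due to Fomin and Pylyavskyy [FP]. It was extended to polarities in [JLL].

## 9. Recapitulation and outlook

A Penrose cube of conics is a symplectic basis, seen relative to the two Lagrangians $V^*$ and $V$. Each of them marks an admissible set of vertices. The two sets determine all ranks, and the only condition linking them is the distance between two polytopes.

Three finer questions remain.

- We have excluded cubes whose chords all pass through one point. This is the case in which the eighth conic need not be unique [A, Appendix].
- The real cubes of a given type may form several connected regions, distinguished for example by which contact points are real. We have not counted these.
- Where $\alpha$ or $\beta$ is at least 2, a limit of regular conics can remember extra points or lines that depend on the path of approach. Our types do not record them.

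It would also be interesting to know which theorems become accessible when several cubes are glued, since Corollary 12 shows how few theorems about points and lines a single cube can hold.
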